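\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\amp}[1]{[\![\,#1\,]\!]}
\title{On the decay rate of a product state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent The survival probability and the decay rate of a product state are expressed through the energy uncertainty, with explicit errors, for Pauli-type Hamiltonians with $k$-body terms and strength $J$ per site. The formulas hold up to a time of order $k^{-3/4}\sqrt{\ln k}/J$ for any number of sites. This is shown to be the exact order of the shortest time in which such a state can become orthogonal to itself. The best earlier lower bound was of order $(\ln k)/(kJ)$.
\end{abstract}

\section{Introduction}

A pure state of $n$ sites, each with a finite dimensional Hilbert space, is a product state if it has the form
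\begin{equation}
\ket{\Omega}=\ket{0_1}\otimes\cdots\otimes\ket{0_n},
\end{equation}
where the $\ket{0_j}$ are arbitrary unit vectors. Put $\hbar=1$ and let $\ket{\Omega}$ evolve into $\ket{\psi(t)}$. The survival amplitude $A_t$, the Fubini--Study distance $x$ from the initial state and the decay rate $w$ are given by
\begin{equation}
A_t=\langle\Omega|\psi(t)\rangle,\qquad \cos x=|A_t|,\qquad w=-\frac{d}{dt}|A_t|^2 .
\end{equation}
In this metric a state moves with speed $\Delta H$, its energy uncertainty \cite{AA}. By identifying $x$ with the length of the path, Kheirandish \cite{Kh} obtained for a closed system
\begin{equation}\label{old}
|A_t|=\cos(t\Delta H),\qquad w=\Delta H\sin(2t\Delta H).
\end{equation}
Length and distance agree only on a geodesic, so (\ref{old}) is false in general. For $n$ independent spins in a transverse field $J$ one has $|A_t|=|\cos Jt|^n$, while $\Delta H=\sqrt n\,J$. What is always true is the Mandelstam--Tamm inequality \cite{MT},
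\begin{equation}\label{MT}
|A_t|\geq\cos(t\Delta H),\qquad 0\leq t\Delta H\leq\pi/2,
\end{equation}
whose range shrinks as $n^{-1/2}$ when the variance is extensive. On that time scale the decay of a product state is asymptotically Gaussian \cite{HMH}.

We look for a correct replacement of (\ref{old}), and for the longest time over which one can hold. The Hamiltonians considered are finite sums
\begin{equation}\label{H}
H(s)=\sum_\mu c_\mu(s)P_\mu,\qquad P_\mu=\bigotimes_{j\in Y_\mu}P_{\mu j},
\end{equation}
where each $P_{\mu j}$ is a Hermitian operator of norm at most one on site $j$, the $c_\mu$ are real and continuous, and
\begin{equation}\label{J}
1\leq|Y_\mu|\leq k,\qquad \sum_{\mu\ni j}|c_\mu(s)|\leq J\quad\mbox{for all $j$ and $s$}.
\end{equation}
Here $\mu\ni j$ means $j\in Y_\mu$. No lattice and no bound on the range are assumed. The class contains the long-range Pauli Hamiltonians of \cite{PZC}.

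Wild and Alhambra \cite{WA} used a cluster expansion of $\ln A_t$ to obtain corrections to the Gaussian decay and a speed limit independent of $n$. For long-range interactions the expansion converges up to times of order $1/(kJ)$ \cite{SSA}. For Pauli Hamiltonians and basis states, Putterman, Zlokapa and Cotler \cite{PZC} found that the disc of complex times free of zeros has optimal radius of order $(\ln k)/(kJ)$. For classical Hamiltonians Barvinok \cite{Ba} obtained a radius of order $1/(\sqrt k\,J)$.

For real times the answer is different from all of these. The formulas (\ref{gauss}) and (\ref{rate}) below replace (\ref{old}) up to times of order $k^{-3/4}\sqrt{\ln k}/J$, and (\ref{sharp}) shows that this order is optimal. We compare systems that differ by one site and use the fact that moduli change more slowly than phases, an idea taken from \cite{Ba}. The new step is to let a supremum over unitary controls absorb the phases.

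\section{Decay rate of a product state}

Fix $t>0$ and put
\begin{equation}\label{par}
\theta=Jt,\qquad a=3\sqrt k\,\theta^2,\qquad
\varepsilon=\sqrt k\,\theta\,e^{4ka}=\sqrt k\,\theta\,e^{12k^{3/2}\theta^2}.
\end{equation}
Throughout this section we assume
\begin{equation}\label{cond}
\varepsilon<\frac1{120}.
\end{equation}
In particular $\sqrt k\,\theta\leq1$. Write $\Pi_j=\ket{0_j}\bra{0_j}$ and $Q_j=1-\Pi_j$. For an operator $B$ on site $j$ let
\[
\langle B\rangle=\bra{0_j}B\ket{0_j},\qquad d(B)=\max\{\|\Pi_jBQ_j\|,\|Q_jB\Pi_j\|\}.
\]

\medskip\noindent\emph{Controlled amplitudes.}
A \emph{control} on a set $S$ of sites consists of a finite dimensional ancilla with unit vectors $\chi,\chi'$, a continuous Hermitian $K(s)$, and operators $D_1,\dots,D_q$ of norm at most one applied at times $0\leq s_1\leq\dots\leq s_q\leq t$. The operators $K(s)$ and $D_i$ act only on $S$ and the ancilla. The amplitude of the control is
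\begin{equation}\label{ctrl}
\bra{\Omega,\chi'}\,U(t,s_q)D_q\cdots U(s_2,s_1)D_1U(s_1,0)\,\ket{\Omega,\chi},
\end{equation}
where $U$ is the propagator of $H+K$. Let $N(S)$ be the supremum of the modulus of (\ref{ctrl}) over all controls on $S$. It is nondecreasing in $S$, and $N(\emptyset)=|A_t|$. The choice $K=-H$ shows that $N(S)=1$ when $S$ contains every site.

For the moment suppose that
\begin{equation}\label{hyp}
N(S\cup\{j\})\leq e^{a}N(S)\quad\mbox{for all $S$ and $j$}.
\end{equation}
We shall derive an estimate from (\ref{hyp}) and then use that estimate to prove (\ref{hyp}).

Fix $S$ and a control on $S$. Denote by $\amp{B(s)\,C(r)\cdots}$ the amplitude (\ref{ctrl}) with further operators $B,C,\dots$ inserted at the times $s,r,\dots$. All insertions below act within $S$ and at most four of the sets $Y_\nu$. By (\ref{hyp}), such an amplitude is bounded by the product of the norms of the insertions times
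\begin{equation}
M=e^{4ka}N(S).
\end{equation}

Let $B$ act on a site $j\notin S$, and suppose that no other insertion acts on $j$ between the times $s'$ and $s$. Since $B$ commutes with the control, differentiation with respect to the time of insertion gives
\begin{equation}\label{move}
\amp{B(s)\cdots}-\amp{B(s')\cdots}
=i\sum_{\nu\ni j}\int_{s'}^{s}c_\nu(r)\,\amp{[P_\nu,B](r)\cdots}\,dr .
\end{equation}
The projector $Q_j$ gives zero when inserted first at time $0$ or last at time $t$. So, if the displayed insertion is the earliest one on site $j$,
\begin{equation}\label{past}
\amp{(BQ_j)(s)\cdots}=i\sum_{\nu\ni j}\int_0^s c_\nu(r)\,\amp{B(s)\,[P_\nu,Q_j](r)\cdots}\,dr,
\end{equation}
and if it is the latest one,
\begin{equation}\label{future}
\amp{(Q_jB)(s)\cdots}=-i\sum_{\nu\ni j}\int_s^t c_\nu(r)\,\amp{[P_\nu,Q_j](r)\,B(s)\cdots}\,dr .
\end{equation}
Now $\|[P_\nu,Q_j]\|=d(P_{\nu j})\leq1$. Each of (\ref{past}) and (\ref{future}) therefore gains a factor $\theta$ at the cost of one more set $Y_\nu$. When both apply they can be used in succession, with a gain of $\theta^2$.

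\medskip\noindent\emph{Removing one site from two insertions.}
Let $B$ and $C$ act on a site $l\notin S$, have norm at most one, and be inserted at times $s\geq r$. Any other insertions are to have norm at most one and not act on $l$. Together with $l$, they are to lie within $S$ and two of the sets $Y_\nu$. We suppress them in the notation. Put $\alpha=d(B)$, $\beta=d(C)$, $\tilde B=B-\langle B\rangle$ and $\tilde C=C-\langle C\rangle$. From
\[
\tilde B=\Pi_lBQ_l+Q_lB\Pi_l+Q_l\tilde BQ_l,\qquad\|\tilde B\|\leq2,
\]
and the same decomposition of $\tilde C$, equations (\ref{past}) and (\ref{future}) give
\begin{equation}\label{one}
|\amp{\tilde B(s)}|\leq(2\alpha\theta+2\theta^2)M,\qquad
|\amp{\tilde C(r)}|\leq(2\beta\theta+2\theta^2)M .
\end{equation}
In $\amp{\tilde B(s)\tilde C(r)}$ write $\tilde B=\Pi_l\tilde B+Q_l\tilde B$ and $\tilde C=\tilde C\Pi_l+\tilde CQ_l$, where $\|\Pi_l\tilde B\|\leq\alpha$ and $\|\tilde C\Pi_l\|\leq\beta$. The three terms containing a $Q_l$ are bounded by $2\alpha\theta M$, $2\beta\theta M$ and $4\theta^2M$. In the fourth term, move $\tilde C\Pi_l$ from $r$ to $s$ by (\ref{move}). This costs at most $2\alpha\beta\theta M\leq(\alpha+\beta)\theta M$ and leaves the insertion
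\[
\Pi_l\tilde B\tilde C\Pi_l=\big(\langle BC\rangle-\langle B\rangle\langle C\rangle\big)(1-Q_l).
\]
The scalar factor has modulus at most one, and $|\amp{Q_l(s)}|\leq\theta^2M$. Adding these errors to (\ref{one}), we find
\begin{equation}\label{close}
\big|\amp{B(s)C(r)}-\langle BC\rangle\amp{1}\big|\leq\big(5(\alpha+\beta)\theta+9\theta^2\big)M .
\end{equation}

\medskip\noindent\emph{Inserting one term of the Hamiltonian.}
Fix $\mu$. Label the sites of $Y_\mu\setminus S$ by $1,\dots,m$, and write $P_j=P_{\mu j}$, $p_j=\langle P_j\rangle$, $d_j=d(P_j)$. Choose the labels so that $d_1\geq\dots\geq d_m$. Let $P_S$ be the part of $P_\mu$ on $S$, and put
\[
\pi_j=p_1\cdots p_{j-1},\qquad P_{>j}=P_{j+1}\cdots P_m,\qquad \bar P_\mu=p_1\cdots p_m\,P_S .
\]
The operator $\bar P_\mu$ is Hermitian and acts only on $S$. Telescoping gives
\begin{equation}\label{tele}
P_\mu-\bar P_\mu=\sum_{j=1}^m\pi_jP_S\big[\Pi_jP_jQ_j+Q_jP_j\Pi_j+Q_j(P_j-p_j)Q_j\big]P_{>j}.
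\end{equation}
Since $d_j^2\leq1-p_j^2\leq2(1-|p_j|)$, two more telescoping sums give $\sum_j\pi_j^2d_j^2\leq1$ and $\sum_j|\pi_j|d_j^2\leq2$. By the Cauchy--Schwarz inequality and the ordering of the $d_j$,
\begin{equation}\label{weights}
\sum_j|\pi_j|d_j\leq\sqrt m,\qquad \sum_j|\pi_j|d_j\sum_{l>j}d_l\leq2m .
\end{equation}

Insert (\ref{tele}) at time $s$. The third terms in the bracket contribute at most $2m\theta^2M$ in total. Apply (\ref{past}) to the first term and (\ref{future}) to the second. For each $j$ the two together give a sum over $\nu\ni j$ and an integral over $r\in[0,t]$, of total weight at most $\theta$. The integrand is an amplitude with two tensor product insertions, one at time $s$ and $[P_\nu,Q_j]$ at time $r$. After the factor $\pi_jd_j$ is taken out, all their one-site factors have norm at most one. (Terms with $d_j=0$ vanish.)

We remove the sites of $(Y_\mu\cup Y_\nu)\setminus S$ from these two insertions one at a time by (\ref{close}), starting with $j$. There are at most $2k$ of them. Let $q_l$ be the scalar $\langle BC\rangle$ produced at site $l$, and let $\rho_l$ be the product of $|q_{l'}|$ over the sites removed before $l$. The error made at site $l$ is multiplied by $\rho_l\leq1$. Since $\sum_l\rho_l^2(1-|q_l|^2)\leq1$,
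\begin{equation}\label{rho}
\sum_l\rho_l\sqrt{1-|q_l|^2}\leq\sqrt{2k}.
\end{equation}

At site $j$ we use $\alpha+\beta\leq2$. At any other site $l$ both factors are Hermitian. Let $\phi$ and $\phi'$ be the images of $\ket{0_l}$ under the factors at times $s$ and $r$. Then $\alpha+\beta=\|Q_l\phi\|+\|Q_l\phi'\|$, where $\|Q_l\phi\|$ equals $d_l$ if $l\in\{j+1,\dots,m\}$ and is zero otherwise. Also $|q_l|=|\langle\phi|\phi'\rangle|$, so for a suitable phase $\omega$ we have $\|\phi'-\omega\phi\|^2\leq2-2|q_l|\leq2(1-|q_l|^2)$. Hence
\[
\alpha+\beta\leq2\|Q_l\phi\|+\sqrt{2(1-|q_l|^2)} .
\]
By (\ref{rho}) and $k\theta\leq\sqrt k$, the total error of the removals is at most
\begin{equation}\label{err}
\Big(10+10\sum_{l>j}d_l+10\sqrt k+18k\theta\Big)\theta M
\leq\Big(10\sum_{l>j}d_l+38\sqrt k\Big)\theta M .
\end{equation}

What remains after the removals is $\prod_lq_l$ times an amplitude with insertions on $S$ only. It is bounded by $N(S)$, \emph{without} the factor $e^{4ka}$. Let $\Phi$ be the sum of these main terms, with their weights. The error (\ref{err}) carries the weight $|\pi_j|d_j\theta$, so (\ref{weights}) bounds the sum $R$ of all the errors by $(22m+38\sqrt{mk})\theta^2M$. Thus
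\begin{equation}\label{key}
\amp{(P_\mu-\bar P_\mu)(s)}=\Phi+R,\qquad
|\Phi|\leq\sqrt m\,\theta N(S),\qquad
|R|\leq60\sqrt m\,\theta\varepsilon N(S).
\end{equation}
In particular, by (\ref{cond}),
\begin{equation}\label{delta}
\big|\amp{(P_\mu-\bar P_\mu)(s)}\big|\leq\delta N(S),\qquad
\delta=\sqrt k\,\theta(1+60\varepsilon),\qquad 2\theta\delta<a .
\end{equation}

\medskip\noindent\emph{Proof of (\ref{hyp}).}
Replace each $c_\mu$ by $\lambda_\mu c_\mu$ with $0\leq\lambda_\mu\leq1$. This preserves (\ref{J}). Call the resulting suprema $N_\lambda(S)$. They are Lipschitz in $\lambda$, by Duhamel's formula. Suppose that (\ref{hyp}) holds for every $\lambda$ in the cube $0\leq\lambda_\mu\leq\kappa$. Then on this cube $N_\lambda(S)\geq e^{-an}$ and (\ref{delta}) is valid.

Fix $\lambda$ in the cube and a site $j$. For $0\leq\tau\leq1$, let $\lambda(\tau)$ be obtained by multiplying the $\lambda_\mu$ with $\mu\ni j$ by $1-\tau$. Change $\tau$ to $\tau+h$, and at the same time change $K$ to $K+h\sum_{\mu\ni j}\lambda_\mu c_\mu\bar P_\mu$. The latter change is a bijection of the controls on $S$. The net addition to $H+K$ is
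\[
-h\sum_{\mu\ni j}\lambda_\mu c_\mu(P_\mu-\bar P_\mu),
\]
and the time integral of its norm is at most $2|h|\theta$. All propagators are unitary, so Duhamel's formula to second order and (\ref{delta}) show that each amplitude changes by at most $|h|\theta\delta N_{\lambda(\tau)}(S)+2h^2\theta^2$. The same bound holds for the supremum. Therefore, for every $S$ and almost every $\tau$,
\begin{equation}\label{lip}
\Big|\frac{d}{d\tau}\ln N_{\lambda(\tau)}(S)\Big|\leq\theta\delta .
\end{equation}
At $\tau=1$ the Hamiltonian does not act on site $j$. Its role in a control can then be taken over by the ancilla, so $N_{\lambda(1)}(S\cup\{j\})=N_{\lambda(1)}(S)$. Integrating (\ref{lip}) for $S$ and for $S\cup\{j\}$ gives
\begin{equation}
N_\lambda(S\cup\{j\})\leq e^{2\theta\delta}N_\lambda(S).
\end{equation}
Since $2\theta\delta<a$ and $N_\lambda(S)\geq e^{-an}$, uniform continuity shows that, if $\kappa<1$, (\ref{hyp}) also holds on a slightly larger cube. The set of admissible $\kappa$ is closed, and it contains $0$ because $N_0(S)=1$. So it contains $1$. This proves (\ref{hyp}), and with it $A_t\neq0$.

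\medskip\noindent\emph{The survival probability.}
Take $S=\emptyset$, the trivial control and $s=t$ in (\ref{key}). Then $N(S)=|A_t|$, $\bar P_\mu=\bra{\Omega}P_\mu\ket{\Omega}$, and only (\ref{past}) contributes to $\Phi$. Using $[H,Q_j]\ket{\Omega}=-Q_jH\ket{\Omega}$ and (\ref{tele}),
\begin{align*}
\Phi&=iA_t\sum_j\pi_j\int_0^t\bra{\Omega}\Pi_jP_jQ_jP_{>j}\,[H(r),Q_j]\ket{\Omega}\,dr\\
&=-iA_t\int_0^t\bra{\Omega}(P_\mu-\bar P_\mu)H(r)\ket{\Omega}\,dr .
\end{align*}
Define
\begin{equation}
\ket{v(s)}=\big(H(s)-\bra{\Omega}H(s)\ket{\Omega}\big)\ket{\Omega},\qquad
\ell(t)=\Big\|\int_0^t\ket{v(s)}\,ds\Big\| .
\end{equation}
We have $\dot A_t=-i\sum_\mu c_\mu(t)\amp{P_\mu(t)}$ and $\sum_\mu|c_\mu|\sqrt{|Y_\mu|}\leq nJ$. Hence
\begin{equation}
\Big|\frac{\dot A_t}{A_t}+i\bra{\Omega}H(t)\ket{\Omega}+\int_0^t\langle v(t)|v(r)\rangle\,dr\Big|\leq60\,nJ\theta\varepsilon .
\end{equation}
Now take twice the real part. Because $\varepsilon/\theta$ increases with $t$, the resulting estimate holds at all earlier times and can be integrated. We arrive at the main result: \emph{for every product state and every Hamiltonian obeying (\ref{H}) and (\ref{J}), the condition $\varepsilon<1/120$ implies $A_t\neq0$ and}
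\begin{equation}\label{main}
\Big|\frac{d}{dt}\big(\ln|A_t|^2+\ell(t)^2\big)\Big|\leq120\,nJ\theta\varepsilon,\qquad
\big|\ln|A_t|^2+\ell(t)^2\big|\leq40\,n\theta^2\varepsilon .
\end{equation}

For a closed system $\ell(t)=t\Delta H$ is the Fubini--Study length of the path, and
\begin{equation}\label{gauss}
|A_t|^2=\exp\big(-t^2(\Delta H)^2+R_1\big),\qquad |R_1|\leq40\,n\theta^2\varepsilon .
\end{equation}
Unlike (\ref{MT}), this bounds $|A_t|$ from both sides, on an interval that does not shrink with $n$. When $(\Delta H)^2$ is of order $nJ^2$, the relative error in the exponent is $O(\varepsilon)$. The decay rate of a closed system is
\begin{equation}\label{rate}
w=\big(2t(\Delta H)^2+R_2\big)\exp\big(-t^2(\Delta H)^2+R_1\big),\qquad |R_2|\leq120\,nJ\theta\varepsilon .
\end{equation}

\section{Orthogonality time of a product state}

Let $T_k$ be the infimum of the times $t>0$ at which $A_t=0$, taken over all $n$, all product states and all Hamiltonians obeying (\ref{H}) and (\ref{J}). With $L=\ln(ek)$ and $\theta=ck^{-3/4}\sqrt L$, equation (\ref{par}) reads
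\[
\varepsilon=c\,e^{1/4}\sqrt L\,e^{-(1/4-12c^2)L}.
\]
For $c=1/150$, maximizing over $L$ gives $\varepsilon<0.0075<1/120$. For any fixed $c<1/\sqrt{48}$ we have $\varepsilon\to0$ as $k\to\infty$. So (\ref{main}) holds on these intervals, and
\begin{equation}\label{lower}
JT_k\geq\frac{\sqrt{\ln(ek)}}{150\,k^{3/4}}\quad\mbox{for all }k,\qquad
\liminf_{k\to\infty}\frac{k^{3/4}JT_k}{\sqrt{\ln k}}\geq\frac1{\sqrt{48}} .
\end{equation}

To bound $T_k$ from above we construct a closed system of qubits. It has two branches that decay at different rates, and a weak tunnelling term lets the slower branch cancel the faster one. Take $k$ central qubits $i=1,\dots,k$, and attach to each of them two blocks $B_i^{+}$ and $B_i^{-}$ of $b=k-1$ further qubits. With Pauli matrices $X,Z$ and $g=J/3$, let
\begin{equation}\label{ex}
H=g\prod_{i=1}^kX_i+g\sum_{i=1}^k\sum_{\eta=\pm}\eta\Big(\sum_{l\in B_i^\eta}X_l-Z_i\prod_{l\in B_i^\eta}Z_l\Big).
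\end{equation}
This obeys (\ref{J}). The central qubits start with $Z_i=1$. Every block qubit starts in the real state with $\langle X\rangle=b^{-1/2}$ and $\langle Z\rangle=(1-1/b)^{1/2}$, for which $\langle XZ\rangle=0$.

Expand $A_t$ in the first term of (\ref{ex}). This term flips all the central qubits together, and it must act an even number of times, say at $s_1<\dots<s_{2q}$. The $Z_i$ then have a common value $z(s)=\pm1$, which starts at $+1$ and changes sign at these times. Given $z$, the blocks evolve independently. Let $F[z]$ be the survival amplitude of a block $B_i^+$, whose Hamiltonian is $g(\sum_lX_l-z(s)\prod_lZ_l)$. This matrix and the initial state are real, so a block $B_i^-$ has the complex conjugate amplitude. Therefore
\begin{equation}\label{dyson}
A_t=\sum_{q=0}^\infty(-g^2)^q\int_{0<s_1<\dots<s_{2q}<t}|F[z]|^{2k}\,ds_1\cdots ds_{2q}.
\end{equation}
In particular $A_t$ is real for all $t$.

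Choose $t$ so that $u=gt=k^{-3/4}\sqrt{\ln k}$ and let $k\to\infty$, so that $bu^2\to0$. All estimates below are uniform in $z$. Duhamel's formula in the term $-gz\prod_lZ_l$ gives
\begin{equation}
F[z]=f+iy+R_3,\qquad |R_3|\leq u^2/2,
\end{equation}
where, using $Ze^{-igrX}=e^{igrX}Z$ on each qubit,
\[
f=\big(\cos u-ib^{-1/2}\sin u\big)^b,\qquad
y=g\int_0^tz(r)\Big[\sqrt{1-1/b}\,\cos\big(g(t-2r)\big)\Big]^bdr .
\]
Put $\bar z=t^{-1}\int_0^tz(r)\,dr$. Then $y$ is real and
\[
|f|=1+o(1),\qquad \operatorname{Im}f=-\sqrt k\,u\,(1+o(1)),\qquad y=u\big(e^{-1/2}\bar z+o(1)\big).
\]
From $|F|^2=|f|^2+2y\operatorname{Im}f+O(u^2)$ we obtain
\[
|F[z]|^2=|f|^2\Big(1-\gamma\sqrt k\,u^2\big(\bar z+o(1)\big)\Big),\qquad\gamma=2e^{-1/2}=1.213\ldots,
\]
and since $k^{3/2}u^2=\ln k$,
\begin{equation}\label{Fk}
|F[z]|^{2k}=|f|^{2k}\,k^{-\gamma\bar z+o(1)} .
\end{equation}

Divide (\ref{dyson}) by $|f|^{2k}$. The term $q=0$ has $\bar z=1$ and equals $k^{-\gamma+o(1)}$. The terms with $q\geq2$ have total modulus at most
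\[
\big(\cosh u-1-u^2/2\big)k^{\gamma+o(1)}=k^{-3+\gamma+o(1)} .
\]
The term $q=1$ has a negative integrand. On the region $s_1<t/8$, $s_2>7t/8$ we have $\bar z\leq-1/2$, so the modulus of this term is at least
\[
\frac{u^2}{64}\,k^{\gamma/2+o(1)}=k^{-3/2+\gamma/2+o(1)} .
\]
Because $1<\gamma<3$, the term $q=1$ dominates, and $A_t<0$ for all large $k$. As the amplitude is real and $A_0=1$, it vanishes at some time before $t=3u/J$. Together with (\ref{lower}) this gives
\begin{equation}\label{sharp}
\frac1{\sqrt{48}}\leq\liminf_{k\to\infty}\frac{k^{3/4}JT_k}{\sqrt{\ln k}}
\leq\limsup_{k\to\infty}\frac{k^{3/4}JT_k}{\sqrt{\ln k}}\leq3 .
\end{equation}
A single spin gives $JT_k\leq\pi/2$ for every $k$. So \emph{$T_k$ lies between two absolute constant multiples of $k^{-3/4}\sqrt{\ln(ek)}/J$ for all $k$, and the upper bound is attained by time-independent Pauli Hamiltonians.} In particular, the interval on which (\ref{main}) was proved can be lengthened by at most a constant factor.

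This can be compared with the complex zeros studied in \cite{PZC}. For $H=g(\prod_iX_i+\sum_iZ_i)$ on $k$ qubits with $Z_i=1$ initially, the motion is that of a two-level system with frequency $\omega=g\sqrt{k^2+1}$. Its amplitude vanishes when $e^{2i\omega t}=-(k+\sqrt{k^2+1})^2$, which happens at a complex time of modulus $O((\ln k)/(kg))$. Up to logarithms, (\ref{gauss}) and (\ref{rate}) therefore hold $k^{1/4}$ times longer than the Taylor series of $\ln A_t$ can be guaranteed to converge.

The constant in (\ref{sharp}) is not determined here. The tensor product form of the terms in (\ref{H}) was used in (\ref{tele}). For arbitrary $k$-body terms bounded only in operator norm, as in \cite{WA,SSA}, the example (\ref{ex}) still gives an upper bound, but we have not proved a matching lower bound.

\begin{thebibliography}{9}
\bibitem{AA} J. Anandan and Y. Aharonov, Geometry of quantum evolution, Phys. Rev. Lett. \textbf{65}, 1697 (1990).
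\bibitem{Kh} F. Kheirandish, On decaying rate of a quantum state, arXiv:quant-ph/0507194.
\bibitem{MT} L. Mandelstam and I. Tamm, J. Phys. (USSR) \textbf{9}, 249 (1945); G. N. Fleming, Nuovo Cimento A \textbf{16}, 232 (1973).
\bibitem{HMH} M. Hartmann, G. Mahler and O. Hess, Gaussian quantum fluctuations in interacting many particle systems, Lett. Math. Phys. \textbf{68}, 103 (2004).
\bibitem{PZC} H. Putterman, A. Zlokapa and J. Cotler, When quantum thermal states look classical, arXiv:2607.28536.
\bibitem{WA} D. S. Wild and \'A. M. Alhambra, Classical simulation of short-time quantum dynamics, PRX Quantum \textbf{4}, 020340 (2023).
\bibitem{SSA} J. S\'anchez-Segovia, J. T. Schneider and \'A. M. Alhambra, High-temperature partition functions and classical simulatability of long-range quantum systems, PRX Quantum \textbf{6}, 040366 (2025).
\bibitem{Ba} A. Barvinok, On the zeros of partition functions with multi-spin interactions, arXiv:2406.04179.
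\end{thebibliography}
\end{document}
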